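# Slepian's commuting operator in several variables: simplices, and a classification in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs of bounded planar regions whose space-and-band limiting operator commutes with a differential operator of order at most two. Besides the known cases there is exactly one more: two triangles with perpendicular sides. This example extends to simplices in every dimension d, where we construct d commuting differential operators that determine the eigenfunctions. In every dimension we also classify the pairs admitting an elliptic second-order commuting operator when the spatial region is smooth or a convex polytope. On the line, we show that multiband limiting commutes with no nonscalar differential operator of any order.

## 1. Introduction

For nonempty bounded open sets $\Omega,B\subset\mathbb R^d$, Slepian's concentration operator on $L^2(\Omega)$ is the finite convolution operator
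$$Ku(x)=\int_\Omega k(x-y)u(y)\,dy,\qquad k(z)=(2\pi)^{-d}\int_Be^{iz\cdot\xi}\,d\xi .$$
For two intervals, Slepian and Pollak [17] found its eigenfunctions by means of a commuting differential operator. We ask for which pairs $(\Omega,B)$ this "lucky accident" [16] occurs.

**Previous results.** On an interval, Morrison [12] classified the real even convolution kernels commuting with a second-order operator. Grabovsky and Hovsepyan [8] removed the symmetry assumptions. They showed that every nontrivial analytic example is conjugate to Morrison's kernel $\sinh\mu z/\sinh\lambda z$ or a limit of it. Walter [19] studied operators commuting with characteristic functions. Bispectrality gives large families of commuting pairs in one variable [4].

In several variables, the known examples come from products, rotational symmetry, balls (Slepian [15]) and ellipsoids (Morrison [13], Faou and Le Hénaff [7]). No commuting operator is expected for general regions [2, 7, 9, 14], but I know of no previous classification. Taylor and Wingate [18] proposed prolate functions on a triangle by generalizing the differential equation. To my knowledge, no commutation theorem for triangles was known.

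**Conventions.** Put $D=-i\nabla$. A differential operator $L$, with coefficients smooth and integrable on $\Omega$, *commutes* with $K$ if $LKu=KLu$ on $\Omega$ for all $u\in C^\infty(\mathbb R^d)$. The remark after Proposition 1 shows that this definition also covers operators that merely share an eigenbasis with $K$. We call $\sum g^{jm}D_jD_m+\cdots$ *elliptic* if $\operatorname{Re}g$ is positive definite on $\Omega$.

We add to $\Omega$ every point having a neighbourhood that $\Omega$ fills up to a null set, and likewise for $B$. This does not change $K$, and it gives $\partial\Omega=\operatorname{supp}\nabla1_\Omega$.

Two pairs are *equivalent* if they are related by translations of either set and by maps $(\Omega,B)\mapsto(A\Omega,A^{-T}B)$. These operations conjugate $K$ by affine substitutions and modulations.

### The plane

**Theorem A.** *Let $d=2$. Then $K$ commutes with a nonscalar differential operator of order at most two if and only if, up to equivalence, one of the following holds:*

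1. *$\Omega$ and $B$ are both rotation invariant;*
2. *$\Omega=I\times E$ and $B=I'\times E'$, where $I,I'$ are intervals;*
3. *$\Omega$ and $B$ are ellipses;*
4. *$\Omega$ and $B$ are triangles, and each side of $B$ is perpendicular to a side of $\Omega$.*

*An elliptic second-order commuting operator exists exactly in cases 3 and 4, and in case 2 when $E,E'$ are intervals.*

### Simplices

Call $(\Omega,B)$ a *cyclic pair* if $\Omega$ is a simplex with vertices $v_0,\dots,v_d$ and $B$ is a simplex with inner facet normals $v_1-v_0,\ v_2-v_1,\dots,v_0-v_d$. For $d=2$ this is case 4. Every cyclic pair is equivalent, for some $c>0$, to
$$\Omega=\{x_0,\dots,x_d>0\},\quad x_0=1-x_1-\dots-x_d,\qquad B=\{0<\xi_1<\dots<\xi_d<c\}.\tag{1}$$
We show that its concentration operator commutes with the elliptic operator
$$\sum_{0\le j<m\le d}\Big[\big(D_m-D_j-\tfrac c2\big)\,x_jx_m\,\big(D_m-D_j-\tfrac c2\big)-\tfrac{c^2}4x_jx_m\Big],\qquad D_0=0.\tag{2}$$

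In fact Morrison's whole family extends to every dimension and is completely integrable. Put $n=d+1$ and
$$\Delta=\Big\{y\in\mathbb R^n:\ \sum y_j=0,\ \ y_1<\dots<y_n<y_1+1\Big\}.$$
Let $\lambda,\mu\in\mathbb C$ and $\sigma(t)=\sinh(\lambda t)/\lambda$, with $\sigma(t)=t$ if $\lambda=0$. Assume $\sigma\ne0$ on $(0,1]$. Let $K_{\lambda,\mu}$ be convolution on $\Delta$ with
$$k_{\lambda,\mu}(s)=\sum_{j=1}^n\frac{e^{\mu s_j}}{\prod_{l\ne j}\sigma(s_j-s_l)} .$$
For $d=1$ this is Morrison's kernel. For $J=\{j_1<\dots<j_m\}$ write $\partial_J=\prod_{j\in J}\partial_{y_j}$, and define
$$w_J=\sigma(y_{j_2}-y_{j_1})\cdots\sigma(y_{j_m}-y_{j_{m-1}})\,\sigma(1+y_{j_1}-y_{j_m}),$$
$$H_m=2^{-m}\sum_{|J|=m}\ \sum_{I\subset J}\partial_I\circ w_J\circ\partial_{J\setminus I}.$$
The $H_m$ are invariant under translation along $\mathbf 1=(1,\dots,1)$. They act on functions on $\Delta$ through the extension $u(y+t\mathbf 1)=e^{\mu t}u(y)$.

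**Theorem B.**

*(a) The $d$ operators $H_2,\dots,H_n$ are algebraically independent. They commute with one another and with $K_{\lambda,\mu}$.*

*(b) For any $E_2,\dots,E_n\in\mathbb C$, the system $H_mu=E_mu$ has, up to scale, at most one nonzero solution analytic near $\overline\Delta$. Every such solution is an eigenfunction of $K_{\lambda,\mu}$.*

*(c) For $c>0$, the operator $K_{0,ic}$ is a multiple of the concentration operator of a pair equivalent to (1). In this case the solutions in (b) form an orthogonal basis of $L^2(\Delta)$.*

### Rigidity in every dimension

**Theorem C.** *Let $d\ge2$, with no assumption on the bounded open set $B$.*

*(a) If $\Omega$ is a convex polytope, an elliptic second-order operator commutes with $K$ if and only if $(\Omega,B)$ is equivalent to a product of cyclic pairs.*

*(b) If $\partial\Omega$ is a $C^1$ hypersurface, such an operator exists if and only if $\Omega$ and $B$ are ellipsoids.*

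**Theorem D.** *In any dimension, a nonzero differential operator commuting with $K$ has polynomial coefficients, and their largest degree equals its order. If $d=1$ and the operator is nonscalar, then $\Omega$ and $B$ are intervals.*

For $d\ge3$ there are further examples, such as the matrix balls of Section 3. We do not classify all pairs for $d\ge3$, nor the planar pairs admitting only higher-order operators.

## 2. Reduction to algebra

Let $P=1_B(D)$ be convolution with $k$ on $\mathbb R^d$. We use the following uniqueness fact.

**(U)** If $w$ is a compactly supported distribution and $Pw=0$ on an open set, then $w=0$.

Indeed, $Pw$ is entire, so it vanishes identically. Hence the entire function $\hat w$ vanishes on $B$. In particular, $K$ is injective and the derivatives of $k$ are linearly independent.

Let $\mathcal A(\Omega)$ be the algebra of differential operators with polynomial coefficients such that $L(1_\Omega u)=1_\Omega Lu$ for all smooth $u$. Equivalently, $\langle Lu,v\rangle=\langle u,L^*v\rangle$ in $L^2(\Omega)$ for all smooth $u,v$, where $L^*$ is the formal adjoint. So $\mathcal A(\Omega)$ is closed under adjoints. Write $\hat L=\mathcal FL\mathcal F^{-1}$.

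**Proposition 1.** *$L$ commutes with $K$ if and only if $L\in\mathcal A(\Omega)$ and $\hat L\in\mathcal A(B)$.*

*Proof.* The two conditions give $LP1_\Omega u=PL1_\Omega u=P1_\Omega Lu$.

Conversely, testing commutation on $C_c^\infty(\Omega)$ gives
$$L_xk(x-y)=M_yk(x-y)\quad\text{on }\Omega\times\Omega,\tag{3}$$
where $M=L^T$ is the formal transpose. With $L=\sum a_\alpha\partial^\alpha$, this has the form
$$\sum_\alpha\big(a_\alpha(y+z)-b_\alpha(y)\big)\,\partial^\alpha k(z)=0 .$$
As in [8], take Taylor coefficients at $z=0$. We obtain infinitely many constant-coefficient equations for the finitely many functions $a_\alpha,b_\alpha$.

Suppose the symbol matrix of this system has a nonzero null vector at $\zeta\in\mathbb C^d$. Then
$$e^{\zeta\cdot z}q_1(\partial)k(z)=q_2(\partial)k(z)$$
for polynomials $q_1,q_2$, both nonzero by (U). If $\operatorname{Re}\zeta\neq0$, restrict $q_1(\partial)k$ to a generic line parallel to $\operatorname{Re}\zeta$. This gives a nonzero entire function of exponential type, bounded on $\mathbb R$ and exponentially decaying on a half-line. That is impossible, because such a function has a finite logarithmic integral. Hence $\zeta=i\theta$ with $\theta$ real. Comparing Fourier supports gives $\overline B+\theta=\overline B$, so $\zeta=0$.

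Thus the maximal minors of the symbol matrix have no common zero other than $0$. By the Nullstellensatz, their ideal contains a power of each $\zeta_j$. By Cramer's rule, each minor, viewed as a differential operator, annihilates every $a_\alpha$ and $b_\alpha$. So these functions are polynomials on each component of $\Omega$.

For each pair of components, (3) continues analytically to $\mathbb R^d\times\mathbb R^d$. Independence of the derivatives of $k$ then shows that the polynomials are the same on all components. Now (3) says $LP=PM^T$. Taking Fourier transforms and restricting to $B$ gives $L=M^T$. Therefore $\hat L\in\mathcal A(B)$.

Finally, $LKu=KLu$ becomes $P[L,1_\Omega]u=0$ on $\Omega$. By (U), $[L,1_\Omega]u=0$. ∎

**Remark.** Suppose only that $L$ has coefficients in $C^\infty(\Omega)$, and that an orthonormal eigenbasis $\psi_j$ of $K$ consists of eigenfunctions of $L$ with real eigenvalues. Then $L$ commutes with $K$.

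Indeed, the eigenfunction expansion of $k(x-y)$ gives (3) with $M=\overline L$. The proof above yields $\hat L\in\mathcal A(B)$ and $[L,1_\Omega]\psi_j=0$, where $\psi_j$ is extended as a band-limited function. These extensions span a dense subspace of $C^\infty(\mathbb R^d)$, by (U) and Hahn–Banach. So $L\in\mathcal A(\Omega)$.

**Lemma 2.** *If $L\in\mathcal A(\Omega)$ has order $m\geq1$, then some coefficient of order $m$ has degree at least $m$.*

*Proof.* Suppose not. Replacing $L$ by $L+L^*$ or $i(L-L^*)$, assume $L=L^*$. Translate so that $0\in\Omega$ and the principal symbol $p_m(0,\cdot)$ is nonzero. Choose $\epsilon>0$ with $\epsilon|x|^2\le\frac12$ on $\Omega$, and a real $\xi$ with $|\xi|^2<\epsilon$ and $p_m(0,\xi)\ne0$. Put
$$w=(1+i\xi\cdot x)(1-\epsilon|x|^2),\qquad u_N=w^N .$$
On $\Omega$ we have $\frac14\le|w|^2\le1-\epsilon|x|^2$, and $w(0)=1$. So $|u_N|^2$ concentrates at $0$, and in $L^2(\Omega)$
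$$\|u_N\|^{1/N}\to1,\qquad \|Lu_N\|/\|u_N\|\sim|p_m(0,\xi)|N^m .$$
Symmetry gives $\|L^ju\|^2\le\|L^{j-1}u\|\,\|L^{j+1}u\|$. Hence
$$\|Lu_N\|/\|u_N\|\le\big(\|L^{6N}u_N\|/\|u_N\|\big)^{1/(6N)}.\tag{4}$$

For a polynomial $q=\sum q_\alpha x^\alpha$ and large $R$, put $|q|_R=\sum|q_\alpha|R^{|\alpha|}$. Below, $C$ is independent of $R$ and $N$. We have
$$\|q\|\le C|q|_R,\qquad |u_N|_R\le(CR^3)^N,\qquad |\partial_jq|_R\le R^{-1}(\deg q)|q|_R.$$
The polynomials $q=L^ju_N$ with $j\le6N$ have degree at most $CN$. By our assumption on the top coefficients, they satisfy
$$|Lq|_R\le\big(CR^{-1}N^m+O_R(N^{m-1})\big)|q|_R .$$
Divide (4) by $N^m$ and let $N\to\infty$. We get $|p_m(0,\xi)|\le CR^{-1/2}$ for every large $R$, a contradiction. ∎

**Proof of Theorem D.** The Fourier transform exchanges the order with the largest degree of the coefficients. So Lemma 2, applied to $L$ and to $\hat L$, shows that they are equal.

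Now let $d=1$, and let $L$ have order $m\ge1$ and leading coefficient $a$. Commuting $L$ with $x$ a total of $m-1$ times gives $a\,(1_\Omega)'=0$. So $\partial\Omega$ is finite.

Place a boundary point at $0$. Then $L$ commutes with the Heaviside function. By dilation, so does each homogeneous part $L_s$, where $L_sx^r=q_s(r)x^{r-s}$. For integers $0\le r_0<s$ we have $L_sx^{r_0}=0$, and hence $L_sx_+^{r_0}=0$. But $L_sx_+^r=q_s(r)x_+^{r-s}$, and the distribution $x_+^{r-s}$ has a pole at $r=r_0$. So $q_s$ has a double zero at $r_0$. Thus $\deg q_s\ge2s$ unless $q_s=0$.

If $a$ vanishes to order $\nu$ at $0$, then $\deg q_{m-\nu}=m$, so $\nu\ge m/2$. Since $\deg a\le m$, the set $\Omega$ has only two boundary points. The same argument applies to $\hat L$ and $B$. ∎

## 3. Second-order operators

By Proposition 1, $L^*$ commutes with $K$ whenever $L$ does. By Theorem D, it therefore suffices to consider
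$$L=D\cdot gD+\tfrac12(b\cdot D+D\cdot b)+V,$$
where the symmetric matrix $g$, the vector $b$ and the scalar $V$ are real polynomials of degree at most two. Write
$$p(x,\xi)=g(x)(\xi,\xi)+b(x)\cdot\xi+V(x)=\hat g(\xi)(x,x)+\hat b(\xi)\cdot x+\hat V(\xi).$$
Call a vector field $X$ *tangent* to $\Omega$ if $X\cdot\nabla1_\Omega=0$.

**Proposition 3.** *$L$ commutes with $K$ if and only if*

**(T)** *every field $X_\xi=\nabla_\xi p(\cdot,\xi)$ is tangent to $\Omega$, and every field $Y_x=\nabla_xp(x,\cdot)$ is tangent to $B$.*

*Proof.* For $\chi=1_\Omega$,
$$[L,\chi]u=-2(g\nabla\chi)\cdot\nabla u-\big(\nabla\cdot(g\nabla\chi)+i\,b\cdot\nabla\chi\big)u .$$
This vanishes for all $u$ exactly when $g\nabla\chi=0$ and $b\cdot\nabla\chi=0$. Since $g$ is quadratic, $L$ differs from the Weyl quantization of $p$ by a constant. Hence
$$\hat L=D\cdot\hat gD-\tfrac12(\hat b\cdot D+D\cdot\hat b)+\hat V+\text{const},$$
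and the same computation applies to $B$. ∎

Condition (T) is symmetric in the two sets. We record three consequences of tangency.

**(T1)** The flow of a tangent polynomial field preserves $1_\Omega$ almost everywhere, so it preserves $\Omega$ and $\overline\Omega$. Its orbits there exist and stay bounded for all time. If $\nu\cdot x$ is extremal on $\overline\Omega$ at a point, then $\nu\cdot X=0$ at that point.

**(T2)** Suppose $X$ is tangent, $t$ is a linear function, and $Xt=q(t)$ with $q\ne0$ of degree at most two. Then $q$ has two distinct real roots, and $t(\Omega)$ is the interval between them. This holds because all other nonconstant solutions of $\dot t=q(t)$ are unbounded.

**(T3)** Suppose $\det g\not\equiv0$. Write $Z(e)$ for the real zero set of a polynomial $e$. Consider the irreducible real $e$ such that $\dim Z(e)=d-1$ and $e$ divides $X_\xi e$ for all $\xi$. Each divides $\det g$, since $g\nabla e=0$ on $Z(e)$. Let $f$ be their product.

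Since $(\det g)\nabla1_\Omega=0$, the set $\Omega$ is semialgebraic. Each $(d-1)$-dimensional piece of its boundary lies on one of these $Z(e)$. Sets of smaller dimension do not separate, so $\partial\Omega\subset Z(f)$. Counting degrees gives
$$g\nabla f=-fT,\qquad T\text{ an affine vector field.}\tag{5}$$
When $\det\hat g\not\equiv0$, define $h$ and $\hat T$ for $B$ in the same way.

Equation (5) is the boundary equation of Bakry, Orevkov and Zani [1], who classified its planar solutions in their study of orthogonal polynomials. We will not need their classification.

### Examples

**Cyclic pairs.** For the pair (1), put $\xi_0=0$, $t_{ij}=\xi_j-\xi_i$, $\eta_0=c-\xi_d$, and $\eta_m=\xi_m-\xi_{m-1}$ for $m\ge1$. Then $B=\{\eta_0,\dots,\eta_d>0\}$ and $\sum\eta_m=c$. With $s_{mr}=x_m+\dots+x_{r-1}$, the symbol of (2) is
$$p=\sum_{i<j}x_ix_j\,t_{ij}(t_{ij}-c)=\sum_{m<r}\eta_m\eta_r\,s_{mr}(s_{mr}-1).\tag{6}$$
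To see the identity, arrange $\eta_0,x_0,\eta_1,x_1,\dots,\eta_d,x_d$ around a circle. Both sides equal $-\sum x_ix_j\eta_m\eta_r$, summed over the pairs of chords $x_ix_j$ and $\eta_m\eta_r$ that cross.

The field $x_ix_j\nabla_\xi t_{ij}$ changes only the barycentric coordinates $x_i,x_j$, and it vanishes on their facets. So it is tangent to $\Omega$. Likewise, $\eta_m\eta_r\nabla_xs_{mr}$ changes only $\eta_m,\eta_r$, so it is tangent to $B$. This proves (T). Formula (6) also shows that $g>0$ on $\Omega$ and $\hat g>0$ on $B$.

**Ellipsoids.** For $\Omega=\{x\cdot A^{-1}x<1\}$ and $B=\{\xi\cdot C^{-1}\xi<1\}$, the elliptic symbol $p=\xi\cdot A\xi+x\cdot Cx-(x\cdot\xi)^2$ satisfies (T).

**Products and rotations.** For a product of pairs, a symbol of any factor satisfies (T), and so does a sum of such symbols. For rotation invariant planar sets, take $p=x_1\xi_2-x_2\xi_1$.

These examples prove the existence assertions in Theorems A and C.

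**Matrix balls.** In a space of real rectangular or symmetric matrices, let $\Omega=\{\|X\|_{\rm op}<1\}$ and $B=\{\|\Xi\|_{\rm op}<c\}$. Take the elliptic symbol
$$p=\operatorname{tr}\big(\Xi^T\Xi+c^2X^TX-X^T\Xi X^T\Xi\big).$$
At almost every point of $\partial\Omega$ the normal is $uv^T$, where $Xv=u$ and $X^Tu=v$. There $u^T(\Xi-X\Xi^TX)v=0$. The computation for $B$ is the same, so (T) holds. Symmetric $2\times2$ matrices give a double cone in $\mathbb R^3$.

## 4. Proof of Theorem B

We identify the $H_m$ with the conserved quantities of an $\mathfrak{sl}_2$ spin chain. The transfer-matrix method is standard [5], and such noncompact chains appear in [6, 10]. The principal symbol of $H_2$ is a Calogero–Françoise Hamiltonian [3]. Our task is to show that the transfer matrix respects both the simplex and the kernel.

**The operators commute.** Put
$$M(t)=\exp\Big(t\begin{pmatrix}0&1\\ \lambda^2&0\end{pmatrix}\Big),\qquad N(t)=M(-t)\begin{pmatrix}0&0\\1&0\end{pmatrix}M(t),$$
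$$S_j=\tfrac12\big(N(y_j)\partial_j+\partial_j\circ N(y_j)\big),\qquad \mathsf T(z)=(1+zS_n)\cdots(1+zS_1).$$
Since $M_{12}=\sigma$, we have $\operatorname{tr}\big(M(1)N(y_{j_m})\cdots N(y_{j_1})\big)=w_J$. Hence
$$\operatorname{tr}\big(M(1)\mathsf T(z)\big)=\operatorname{tr}M(1)+\sum_{m=1}^nz^mH_m.\tag{7}$$

Write $N=\alpha\beta^T$ with $\alpha=(-\sigma,\sigma')^T$ and $\beta=(\sigma',\sigma)^T$. The identity $\alpha\beta'^T-\alpha'\beta^T=1$ shows that the entries of each $S_j$ satisfy
$$[S_{ab},S_{cd}]=\delta_{ad}S_{cb}-\delta_{cb}S_{ad}.$$
So the entries of $-S_j$ satisfy the standard $\mathfrak{gl}_2$ relations. Equivalently, $\Lambda(u)=1-S_j/u$ satisfies the Yang–Baxter relation
$$R(u-v)\Lambda_1(u)\Lambda_2(v)=\Lambda_2(v)\Lambda_1(u)R(u-v),$$
where $R(u)=1-\Pi/u$ and $\Pi$ is the flip of $\mathbb C^2\otimes\mathbb C^2$ [5, 11]. The constant matrix $M(1)$ also satisfies this relation. So does any product of solutions in which entries of different factors commute. Multiplying by $R^{-1}$ and taking traces shows that the operators (7) commute for all values of $z$.

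**They are independent.** The principal symbol of $H_m$ is $\sum_{|J|=m}w_J\prod_{j\in J}\eta_j$, on the space $\sum\eta_j=0$. On $\Delta$ all $w_J$ are nonzero. If a complex $\eta\ne0$ in this space has support $J$, then $|J|\geq2$ and the symbol of $H_{|J|}$ is nonzero at $\eta$. So we have $d$ forms in $d$ variables with no common nontrivial zero. Such forms are algebraically independent.

**They commute with $1_\Delta$.** Let $\theta$ be the Heaviside function. The entries of $S_j+S_{j+1}$ are first-order operators whose vector fields are tangent to the wall $y_j=y_{j+1}$. The entries of $S_{j+1}S_j$ equal their own transposes. Their principal coefficients are the entries of $N(y_{j+1})N(y_j)$, which vanish on the wall because $N^2=0$. By the commutator formula in Proposition 3, the entries of $(1+zS_{j+1})(1+zS_j)$ commute with $\theta(y_{j+1}-y_j)$. Hence so does (7).

For the last wall $y_n=y_1+1$, use cyclicity of the trace and $N(y_1)M(1)=M(1)N(y_1+1)$.

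The walls through any point of $\overline\Delta$ are coordinate hyperplanes $t_j=0$ in some affine coordinates. Commutation with $\theta(t_1)$ extends by continuity to smooth functions of $t_1$ with values in distributions of the other variables. By induction, $H_m$ commutes with the product of the $\theta(t_j)$. Thus $H_m$ commutes with $1_\Delta$, and integration by parts on $\Delta$ produces no boundary terms.

**They commute with $K_{\lambda,\mu}$.** For $y,y'\in\overline\Delta$, the vector $s=y-y'$ satisfies $|s_j-s_l|\le1$. Therefore
$$k_{\lambda,\mu}(s)=\frac1{2\pi i}\oint\frac{e^{\mu t}\,dt}{\prod_j\sigma(t-s_j)},\tag{8}$$
where the contour closely surrounds $[\min s_j,\max s_j]$. In particular, the kernel is analytic near $\overline\Delta-\overline\Delta$.

The entries of $N$ lie in the span of $1,e^{\pm2\lambda t}$, or of $1,t,t^2$ when $\lambda=0$. Checking on these functions gives
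$$\sigma'(v-u)\big(N(v)-N(u)\big)=\tfrac12\sigma(v-u)\big(N'(u)+N'(v)\big).$$
This says that $(S_j+S_j')\,\sigma(y_j'-y_j)^{-1}=0$, where $S'_j$ is $S_j$ acting in $y'$. Each term of $H_m$ is a product of entries of $m$ different matrices $S_j$. Consequently
$$\big(H_{m,y}-(-1)^mH_{m,y'}\big)\prod_j\sigma(t-y_j+y'_j)^{-1}=0$$
for $t=0$. Translation invariance and analytic continuation give the identity for all $t$. By (8), it holds for $k_{\lambda,\mu}(y-y')$.

The transpose of $H_m$ on $\Delta$ is $(-1)^mH_m$ with $\mu$ replaced by $-\mu$. The kernel is multiplied by $e^{\mu t}$ under $y\mapsto y+t\mathbf 1$, and by $e^{-\mu t}$ under $y'\mapsto y'+t\mathbf 1$. Integration by parts now completes (a).

**Uniqueness.** We use the highest-weight induction familiar from Yangian theory [11]. Let $u\neq0$ be an analytic joint eigenfunction near the vertex $0$, extended to a neighbourhood of $0$ in $\mathbb R^n$. It is also an eigenfunction of $H_1=\sigma(1)\sum\partial_j$.

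Let $A(z)$ denote $\mathsf T(z)$ for $\lambda=0$. In that case
$$(S_j)_{21}=\partial_j,\qquad (S_j)_{22}=-(S_j)_{11}=y_j\partial_j+\tfrac12 .$$
The operator $\sum z^mH_m$ lowers Taylor degree by at most one, and its part of degree $-1$ is $\sigma(1)A_{21}(z)$. So the lowest homogeneous part $q$ of $u$ satisfies $A_{21}(z)q=0$ for all $z$.

We show by induction on $n$ that such a polynomial is constant. The case $n=1$ is clear. Write $A=(1+zS_n)A'$, so that
$$A_{21}=z\,\partial_nA'_{11}+\big(1+z(y_n\partial_n+\tfrac12)\big)A'_{21}.$$
Write $q=\sum_{j\le r}y_n^jq_j$ with $q_r\ne0$. The coefficient of $y_n^r$ gives $A'_{21}q_r=0$, so $q_r$ is constant. Each factor of $A'$ is upper triangular on constants, so $A'_{11}q_r=(1-z/2)^{n-1}q_r$. If $r\ge1$, the coefficient of $y_n^{r-1}$ gives
$$zr(1-z/2)^{n-1}q_r+\big(1+z(r-\tfrac12)\big)A'_{21}q_{r-1}=0 .$$
This fails at $z=-1/(r-\frac12)$. Hence $q$ is constant, and $u(0)\ne0$.

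The joint eigenspace is therefore at most one-dimensional. Since $K_{\lambda,\mu}$ preserves it, (b) follows.

**Completeness.** The kernel $k_{0,ic}(s)$ is the divided difference of $e^{ict}$ at $s_1,\dots,s_n$. By the Hermite–Genocchi formula, it is a multiple of $\int_Be^{i\xi\cdot s}d\xi$, where
$$B=\Big\{\sum\xi_j=0,\ \xi_j>-c/n\Big\}.$$
Consecutive vertices of $\Delta$ differ by the projections of the coordinate vectors. So $(\Delta,B)$ is equivalent to (1).

The concentration operator is compact, positive and injective, and its eigenfunctions are entire. On each of its finite-dimensional eigenspaces, the $i^mH_m$ are commuting symmetric operators. Diagonalizing them proves (c). ∎

## 5. Polytopes

**Proposition 4.** *Suppose $\Omega$ is a product of simplices, (T) holds, and $\det g\not\equiv0$. Then $(\Omega,B)$ is a product of cyclic pairs.*

*Proof.* Index the vertices $v_i$ of each factor by a block $I$, and let $\ell_i$ be the barycentric coordinates. For $i,j$ in the same block, put
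$$t_{ij}=\xi\cdot(v_j-v_i),\qquad M_{ij}=\sup_Bt_{ij},$$
$$w_{ij}=M_{ij}+M_{ji}>0,\qquad Q_{ij}=(t_{ij}-M_{ij})(t_{ij}+M_{ji}).$$
All sums below run over unordered pairs within blocks.

*The form of $p$.* On an edge parallel to $v_j-v_i$, a quadratic tangent field equals $\beta_{ij}\ell_i\ell_j(v_j-v_i)$. The constant $\beta_{ij}$ is determined by a second derivative of the field, so it is the same on all such edges. A quadratic polynomial vanishing on every edge has zero gradient at every vertex, and hence is zero. So the field is $\sum\beta_{ij}\ell_i\ell_j(v_j-v_i)$.

Apply this to $\nabla_\xi p$. Since the $\ell_i\ell_j$ are linearly independent,
$$p=V(x)+\sum\ell_i\ell_j\,q_{ij}(t_{ij}),\qquad q_{ij}(t)=\gamma_{ij}t^2+\cdots .$$
Let $v$ be a vertex of $\Omega$ whose component in the block $I$ is $v_i$. Then $Y_vt_{ij}=q_{ij}(t_{ij})+\text{const}$. By (T2),
$$Y_vt_{ij}=\gamma_{ij}Q_{ij}.\tag{9}$$
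Hence $p-\sum\gamma_{ij}\ell_i\ell_jQ_{ij}$ has zero $x$-gradient at every vertex, and its value at a vertex does not depend on $\xi$. So it is constant.

*The signs.* Suppose $\operatorname{sgn}\gamma_{ij}\ne\operatorname{sgn}\gamma_{im}$, allowing the sign zero. Under the flow (9), either $t_{ij}$ and $t_{im}$ cross their ranges in opposite directions, or one stays at an arbitrary value while the other crosses its range. In both cases $w_{jm}\ge w_{ij}+w_{im}$.

If the three signs for a triple $i,j,m$ were not all equal, this would make two different widths strictly the largest. So all signs in a block agree. They are nonzero because $\det g\not\equiv0$.

*The widths.* The functions $t_{ij}$ in (9), taken over all blocks, are coordinates. The orbits of $Y_v$ in $B$ join two opposite corners of the smallest coordinate box containing $B$. In the block $I$, all $t_{ij}$ are maximal at one corner and minimal at the other.

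By (T1), all tangent fields vanish at these corners. By (9), so does every $Q_{jm}$. At the maximal corner this gives
$$M_{im}=M_{ij}+M_{jm}\quad\text{or}\quad M_{ij}=M_{im}+M_{mj}.\tag{10}$$

Fix any index in $I$, call it $0$, and translate its minimal corner to the origin. Then $Q_{jm}(0)=0$, so each $t_{jm}$ has constant sign on $B$. Label $I=\{0,\dots,r\}$ so that $t_{ij}>0$ for $i<j$. Then $M_{ji}=0$ and $M_{ij}=w_{ij}$ for $i<j$.

For $i<j<m$, relation (10) based at $j$ gives $w_{jm}=w_{im}$. Based at $i$, it then gives $w_{ij}=w_{im}$. So all widths in the block equal one number $c$, and on $B$
$$0<t_{01}<\dots<t_{0r}<c .\tag{11}$$

*Conclusion.* Under the flow (9) based at $0$, the function $\log\big(t_{0j}/(c-t_{0j})\big)$ moves with constant speed $-c\gamma_{0j}$. The order (11) persists for all positive and negative time, so $\gamma_{0j}$ does not depend on $j$. The index $0$ was arbitrary, so all $\gamma_{ij}$ in the block are equal.

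Thus, up to a constant, $p$ is a sum of nonzero multiples of the symbols (6). So $\hat g$ is invertible on the product of the simplices (11), which forces $\nabla1_B=0$ there. Hence $B$ is that product. ∎

**Proof of Theorem C(a).** Write $\Omega=\{\ell_i>0\text{ for all }i\}$, with one affine function for each facet, scaled so that $\sum\ell_i=1$. For $i\ne j$, the quadratic $g(\nabla\ell_i,\nabla\ell_j)$ vanishes on both facets. So it equals $-\gamma_{ij}\ell_i\ell_j$. Since $\sum\nabla\ell_i=0$,
$$g(\xi,\xi)=\sum_{i<j}\gamma_{ij}\ell_i\ell_j(r_i-r_j)^2\qquad\text{for }\xi=\sum r_i\nabla\ell_i.\tag{12}$$

We claim $\gamma_{ij}\ge0$. Suppose $\gamma_{ij}\neq0$. Since $g$ vanishes at all vertices, so does $\ell_i\ell_j$. The vertices of a polytope lying in an open half-space span a connected subgraph of its edge graph. Applying this to $\ell_i+\ell_j>0$, we find an edge $[v,w]$ with
$$\ell_i(v)>0=\ell_j(v),\qquad \ell_j(w)>0=\ell_i(w).$$
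At its midpoint, $g=\kappa\,(w-v)\otimes(w-v)$ with $\kappa\ge0$. So $g(\nabla\ell_i,\nabla\ell_j)\le0$ there, which proves the claim.

By (12) and ellipticity, $\sum r_i\nabla\ell_i=0$ exactly when $r$ is constant on each component $I$ of the graph $\{\gamma_{ij}\ne0\}$. So the only affine relations among the $\ell_i$ say that each $\sum_{i\in I}\ell_i$ is constant. Hence $\Omega$ is affinely a product of simplices, and Proposition 4 applies. ∎

## 6. Smooth regions: proof of Theorem C(b)

Assume (T), with $g>0$ on $\Omega$.

**Step 1: a contracting flow.** This step uses no boundary regularity. Since $f$ divides $\det g$, it has no zero in $\Omega$. Put the origin at a maximum of $|f|$ in $\Omega$. By (5), $T$ is then linear. Along the flow $e^{-tT}$,
$$\frac d{dt}\log|f|=\frac{g(\nabla f,\nabla f)}{f^2}\ge0.$$
So this flow preserves $\Omega$ for $t\ge0$, and no eigenvalue of $T$ has negative real part.

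A zero eigenvalue would make $f$ constant on a line through $0$, contradicting boundedness. A nonzero imaginary eigenvalue would give a periodic orbit on which $|f|$ strictly increases. Therefore $e^{-tT}\to0$ as $t\to\infty$.

**Step 2: $\Omega$ is an ellipsoid.** Let $\varphi(\nu)=\max_{\overline\Omega}\nu\cdot x$. For almost every $\nu$, the support points $x_\pm=(\nabla\varphi)(\pm\nu)$ are defined and are nonsingular points of $Z(f)$. Indeed, the singular points form a semialgebraic set of dimension at most $d-2$, and a $C^1$ boundary has only one normal line at each point.

Fix such a $\nu$, and consider the quadratic $q(x)=g(x)(\nu,\nu)$. At $x_\pm$ we have $g\nu=0$ and $\nabla f\parallel\nu$. Differentiating (5) there and pairing with $\nu$ gives
$$q(x_\pm)=0,\qquad\nabla q(x_\pm)=-(\nu\cdot Tx_\pm)\,\nu .$$
Every quadratic satisfies
$$q(x)-q(x')=\tfrac12\big(\nabla q(x)+\nabla q(x')\big)\cdot(x-x').\tag{13}$$
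Taking $x=x_+$ and $x'=x_-$ yields $\nu\cdot T(x_++x_-)=0$. So the Lipschitz function $\varphi(\nu)-\varphi(-\nu)$ is invariant under the contracting flow $e^{-tT^*}$. It therefore vanishes.

Hence $x_-=-x_+$, and $\nabla q(0)=\frac12(\nabla q(x_+)+\nabla q(x_-))=0$. Applying (13) to $0$ and $x_+$ gives
$$g(0)(\nu,\nu)=\tfrac12(\nu\cdot Tx_+)(\nu\cdot x_+)=\tfrac14\,T^*\nu\cdot\nabla(\varphi^2)(\nu).$$
Integrating along the flow,
$$\varphi(\nu)^2=4\int_0^\infty g(0)\big(e^{-tT^*}\nu,e^{-tT^*}\nu\big)\,dt .$$
This is a quadratic form, so the convex hull of $\overline\Omega$ is an ellipsoid. Its boundary points are extreme, so they lie in $\overline\Omega$. Their forward orbits under $e^{-tT}$ lie in $\overline\Omega$ and cover the ellipsoid minus its centre. Thus $\Omega$ is that ellipsoid.

From now on, take $\Omega$ to be the unit ball.

**Step 3: $\hat g>0$ on $B$.** The operators $L_0=D\cdot gD$ and $L_1=D\cdot\hat gD$ preserve the polynomials of degree at most $N$. They are symmetric on these spaces, in $L^2(\Omega)$ and $L^2(B)$ respectively.

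Let $\sum R^{ij}_{lm}x_lx_m\xi_i\xi_j$ be the quartic part of $p$, with $R$ symmetric in each pair of indices. On leading homogeneous parts, $L_0$ and $L_1$ act as
$$-\sum R^{ij}_{lm}\,\partial_ix_lx_m\partial_j\qquad\text{and}\qquad-\sum R^{ij}_{lm}\,\partial_l\xi_i\xi_j\partial_m=-\sum R^{ij}_{lm}\,\xi_j\partial_l\partial_m\xi_i .$$
These are transposes under the pairing $(u,v)\mapsto(v(\partial)u)(0)$. So $L_0$ and $L_1$ have the same eigenvalues on polynomials.

Since $L_0\ge0$, we get $\int_B\hat g(\nabla u,\nabla\bar u)\ge0$ for all polynomials $u$, and hence for all smooth $u$. Rapidly oscillating test functions give $\hat g\ge0$ on $B$.

The cubic $x\mapsto x\cdot\nabla_\xi p$ vanishes on the unit sphere and at $0$. So it equals $(1-|x|^2)\,x\cdot W(\xi)$, where $W=\nabla\hat V=2g(0)\xi+b(0)$. Comparing cubic terms gives
$$(x\cdot\nabla_\xi)\,\hat g(\xi)(x,x)=-|x|^2\,x\cdot W(\xi).\tag{14}$$
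This identity uses only (T) and the fact that $\Omega$ is the unit ball.

Since $g(0)>0$, (14) shows that $t\mapsto\hat g(\xi+tx)(x,x)$ is strictly concave for $x\neq0$. A nonnegative strictly concave function has no interior zero. So $\hat g>0$ on $B$.

**Step 4: $\partial B$ is smooth.** Apply Step 1 to $B$, and choose the origin so that $\hat T$ is linear and $h(0)\ne0$. Put $\nu=\nabla h$. Differentiate $\hat g\nabla h=-h\hat T\xi$ in the direction $\nu$, pair with $\nu$, and use (14). The result is
$$|\nu|^2\,\nu\cdot(\hat T\xi-W)=h\,\Big(\tfrac12\hat T\xi\cdot\nabla|\nu|^2-\nu\cdot\hat T\nu\Big).$$
Every factor of $h$ has real zeros at which $\nu\ne0$, so $h$ is coprime to $|\nu|^2$. By degree, $\nu\cdot(\hat T\xi-W)=\kappa h$ for a constant $\kappa$. Hence
$$\tfrac12\hat T\xi\cdot\nabla|\nu|^2=\nu\cdot\hat T\nu+\kappa|\nu|^2 .$$
Suppose $\nu(\xi_*)=0$. By Gronwall's inequality, $\nu=0$ along the orbit $e^{-t\hat T}\xi_*$. So $h(\xi_*)=h(0)\neq0$.

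Thus $Z(h)$ is nonsingular, and $\partial B$ is smooth. Step 2 now applies to $B$. ∎

## 7. The plane: proof of Theorem A

Let $d=2$, and let $p$ be nonconstant and satisfy (T).

### Degenerate operators

**Lemma 5.** *If $\det g\equiv0$, then case 1 or case 2 of Theorem A holds, or $\Omega$ is an ellipse.*

*Proof.* A one-parameter affine group preserving $\Omega$ preserves its area, centroid and ellipse of inertia. So, in suitable coordinates, its generator is a multiple of $x^\perp=(-x_2,x_1)$.

By unique factorization, either $g=0$, or $g=\phi\,v\otimes v$ with $\phi$ a polynomial and $v$ a polynomial vector with coprime components. This leaves three cases.

*(i) $g=0$.* By Theorem D, $p$ is affine in each variable and $b\ne0$. Up to equivalence and an added constant, $p$ is then a multiple of $x^\perp\cdot\xi$. Both sets are rotation invariant.

*(ii) $v$ is nonconstant.* Then $v$ is affine and $\phi$ is constant. The field $v$ is tangent away from its possible zero, so we may take $v=x^\perp$. Thus $\Omega$ is rotation invariant.

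If $\Omega$ is not a disc, its boundary contains two circles. The cubic $x\cdot b$ vanishes on both, so it is zero. Hence $b=a(x)x^\perp$ with $a$ affine. A translation of $\xi$ makes $a$ constant. Then $\hat g=\phi\,\xi^\perp\otimes\xi^\perp+C$, with $C$ constant and symmetric.

The field $\hat g\xi=C\xi$ is tangent to $B$. Since $C$ has real eigenvalues and $B$ is bounded, $C=0$. So $B$ is rotation invariant too.

*(iii) $v$ is constant.* Take $v=e_1$, and apply (T2) on each horizontal line. After scaling $p$ and changing $x_1$ affinely,
$$\phi=\psi(x_2)-x_1^2,\qquad\Omega=\{x_2\in E,\ x_1^2<\psi(x_2)\},$$
where $E$ is a bounded open subset of $\{\psi>0\}$. If $E$ has no boundary point in $\{\psi>0\}$, then $\Omega$ is an ellipse.

Otherwise $\partial\Omega$ contains a horizontal segment. The component $b_2$ vanishes on it, so $b_2$ has no $x_1^2$ term. Consequently $\hat g^{11}$ is a quadratic in $\xi_1$ alone, and $\hat g^{12}=\alpha\xi_2+\beta\xi_1+\gamma$ is affine.

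Consider the flow of the tangent field $(\hat g^{11},\hat g^{12})$ on $B$. Two orbits with the same $\xi_1$ differ by a multiple of $e^{\alpha t}$, so $\alpha=0$. Boundedness of $\xi_2$ then forces $\beta\xi_1+\gamma$ to vanish at both roots of $\hat g^{11}$. So $\hat g^{12}=0$ and $B=I'\times E'$.

Finally, $\partial_{x_2}p$ vanishes when $\xi$ lies on a horizontal boundary segment of $B$. Its $\xi_1^2$ coefficient is $\psi'(x_2)$. So $\psi$ is constant, and case 2 holds. ∎

### Conics

When $\det g\not\equiv0$, the polynomial $f$ is squarefree of degree at most four. The flows of the $X_\xi$ preserve the complex curve $f=0$, so they fix its finitely many singular points. Hence *$g$ and $b$ vanish at every singular point*.

**Lemma 6.** *Let $\det g\not\equiv0$. A factor of $f$ defining an ellipse or hyperbola has no common complex zero with any other factor. If it defines an ellipse, it is the only factor.*

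*Proof.* In complex affine coordinates the factor is $q=1-x\cdot x$. Since $q$ divides $gx$, we have $gx=qAx$ with $A=g(0)$. Thus
$$g=qA+r\,x^\perp\otimes x^\perp$$
for a constant $r$. If $r=0$, then $\det g=q^2\det A$, and there is no other factor. If $r\ne0$, then $g$ never vanishes on the complex conic, so no other component meets it.

For an ellipse the coordinates can be taken real. On the unit circle, $f/q$ is a real trigonometric polynomial without complex zeros, so it is constant. Hence any further factor defines a concentric circle. On that circle $g\nabla q=-2qAx$ must vanish. This gives $A=0$ and $\det g\equiv0$, a contradiction. ∎

**Lemma 7.** *If $B$ is an ellipse and $\det g\not\equiv0$, then $\Omega$ is an ellipse.*

*Proof.* Take $B$ to be the unit disc. By (14) with the roles exchanged, $g(x)(\xi,\xi)+V(x)|\xi|^2$ is annihilated by $\xi\cdot\nabla_x$. It is thus a Killing tensor of the plane, and so a real quadratic form in $\xi_1$, $\xi_2$ and $x_1\xi_2-x_2\xi_1$. Substituting $\xi=(1,i)$ shows that
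$$S=g^{11}-g^{22}+2ig^{12}=rz^2+\alpha z+\beta,\qquad z=x_1+ix_2,\quad r\in\mathbb R .$$
If $S\equiv0$, then $g$ is a scalar matrix. So $\deg f\le2$, and $\Omega$ is an ellipse.

Otherwise, after a similarity, $S$ is a nonzero real multiple of $1$, $z$, $z^2$ or $z^2-1$. Along a smooth arc of $Z(f)$, the matrix $g$ is a real multiple of the tensor square of the tangent vector. So $dz^2/S$ is real along the arc. The arcs are therefore Cartesian, parabolic, polar or elliptic coordinate curves, respectively.

If one component is an ellipse, Lemma 6 finishes the proof. If not, all components are lines, parabolas or hyperbolas. To enclose a bounded region, they must have at least two intersection points. At these points $g=0$, so $S=0$. We are then in elliptic coordinates, and the points are the foci. But only the focal axis passes through a focus, a contradiction. ∎

By Lemmas 5 and 7, and their versions with the roles exchanged, we may now assume that neither set is an ellipse and that neither determinant vanishes identically. Then $f$ and $h$ have degree three or four. By Lemma 6, neither has an ellipse factor.

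### A corner

**Lemma 8.** *After possibly exchanging the two sets, $Z(f)$ has a real node, with real tangents, at which $T\ne0$.*

*Proof.* Suppose $\deg f=4$, so that $f$ is a multiple of $\det g$. Along $Z(f)$, the vector $b$ and the columns of $g$ are parallel. Hence $f$ divides $\operatorname{adj}(g)b$, and by degree $b=gw$ with $w$ constant. A translation of $\xi$ then makes $p$ even in $\xi$, so $h(-\xi)=\pm h(\xi)$. Exchanging the sets if necessary, we may therefore assume that *$f$ is a cubic or an even quartic*.

Let $U$ be a bounded component of $\{f\ne0\}$, and let $x_0$ maximize $|f|$ on $U$. By (5), $T$ vanishes at every complex critical point of $f$ where $f\ne0$. In particular $T(x_0)=0$. Also $T\not\equiv0$, since $\det g\not\equiv0$.

*Case 1: the linear part of $T$ is singular.* Choose $v\ne0$ with $v\cdot T\equiv0$. Then the nonzero quadratic field $gv$ annihilates $f$.

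The components of $\nabla f$ are coprime. Otherwise $f$ would be constant on an irreducible complex curve of critical points, and the constant would be nonzero because $f$ is squarefree. That curve would be the line $T=0$ through $x_0$, contradicting the boundedness of $U$.

It follows that $f$ is a cubic and $gv=\kappa(\nabla f)^\perp$ with a constant $\kappa\neq0$. At a nonsingular point of $Z(f)$ with normal $v$ we would have $gv=0$, which is impossible. So the maximum and minimum of $v\cdot x$ on $\overline U$ occur at two singular points.

The line through these points is a component of the cubic. The residual conic meets it simply at both, so both are real nodes. They are not collinear with $x_0$, so $T$ cannot vanish at both.

*Case 2: the linear part of $T$ is invertible.* Then $x_0$ is the only complex critical point with $f\ne0$. Take $x_0=0$, which is automatic when $f$ is even. Normalize
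$$f=1-Q+F,$$
with $Q\geq0$ quadratic and $F$ homogeneous of degree $\delta\in\{3,4\}$. The linear terms of (5) give $g(0)\nabla Q=T$. So $Q$ is nondegenerate, and we may take $Q=|x|^2$.

Let the unit vector $e$ maximize $|F|$, with $F(e)>0$ if $\delta=3$. If $r\in\mathbb C$ satisfies $r^{\delta-2}=2/(\delta F(e))$, then $re$ is a critical point of $f$. So $f(re)=0$, which gives $r^2=\delta/(\delta-2)$. Thus $r$ is real, $F(e)>0$, and $re$ is a real singular point with $T(re)\neq0$.

At this point the Hessian of $f$ in polar coordinates is diagonal. Its entries are $2(\delta-2)>0$ and $r^\delta F''\le0$, where we take $r>0$ and primes denote angular derivatives at $e$. If $F''<0$, we have the required node.

If $F''=0$, then $F'''=0$ as well, since $e$ is a maximum. Take $e=e_1$. For $\delta=3$ these conditions determine $F$, and with $s=x_1/\sqrt3$,
$$f=(1-s)\big((1-s)(1+2s)-x_2^2\big).$$
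For $\delta=4$ they give
$$f=(1-\tfrac12|x|^2)^2-\kappa^2x_2^4,\qquad \kappa\in\mathbb R.$$
Both polynomials have an ellipse factor, which we have excluded. ∎

### End of the proof

Put the node at the origin, with $f=x_1x_2+O(|x|^3)$. Each $X_\xi$ vanishes there and preserves both tangent lines. So its linear part is diagonal:
$$\nabla_\xi p=\big(x_1a_1(\xi),\,x_2a_2(\xi)\big)+O(|x|^2).$$
By equality of mixed derivatives, the field $Y_0=\nabla_xp(0,\cdot)$ has the form $\big(q_1(\xi_1),q_2(\xi_2)\big)$. It is nonzero, since otherwise $g=O(|x|^2)$ and (5) would give $T(0)=0$.

If one $q_j$ is zero, then (T2) gives $B=I'\times E'$. Since $\deg h\le4$, the set $B$ is a rectangle.

Otherwise, by (T2), affine changes of the two coordinates give
$$B\subset(0,1)^2,\qquad q_j=r_j\xi_j(1-\xi_j),\quad r_j>0.$$
Put $r=r_2/r_1$. The set $B$ is a union of the orbits
$$\frac{\xi_2}{1-\xi_2}=C\Big(\frac{\xi_1}{1-\xi_1}\Big)^{r},\qquad C\in\mathcal E,$$
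with $\mathcal E\subset(0,\infty)$ open. The set $\mathcal E$ has at least two boundary points in $[0,\infty]$. Each contributes a piece of $Z(h)$: an orbit if $0<C<\infty$, and two sides of the square if $C=0$ or $C=\infty$.

Suppose $r\ne1$. An orbit is algebraic only if $r$ is rational, say $r=m/n$ in lowest terms. It then lies on the irreducible curve
$$\xi_2^n(1-\xi_1)^m=C^n\xi_1^m(1-\xi_2)^n .$$
Different values of $C>0$ give different curves. Each has degree at least three. This is clear if $\max(m,n)\ge3$, and for $\{m,n\}=\{1,2\}$ the cubic terms do not cancel. Any second boundary piece would make $\deg h\ge5$. So no orbit lies in the boundary, and $B$ is the square.

Suppose $r=1$. An orbit with $C\ne1$ lies on a hyperbola. If it were in the boundary, this hyperbola would meet another component of $Z(h)$ at $(0,0)$, contradicting Lemma 6. So the only possible boundary orbit is the diagonal. Hence $B$ is the square or a triangle.

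In all cases $B$ is a product of simplices. Proposition 4, with the roles exchanged, gives case 2 or case 4.

It remains to identify the elliptic cases. If $L$ is elliptic in case 1, Lemma 6 makes $\Omega$ a disc. If $L$ is elliptic in case 2, the bound $\deg f\le4$ makes $\Omega$ a rectangle. In both cases Theorem C determines $B$. ∎

## References

1. D. Bakry, S. Orevkov, M. Zani, *Orthogonal polynomials and diffusion operators*, arXiv:1309.5632.
2. O. Brander, B. DeFacio, *A generalisation of Slepian's solution for the singular value decomposition of filtered Fourier transforms*, Inverse Problems 2 (1986).
3. F. Calogero, J.-P. Françoise, *A completely integrable Hamiltonian system*, J. Math. Phys. 37 (1996).
4. W. R. Casper, F. A. Grünbaum, M. Yakimov, I. Zurrián, *Reflective prolate-spheroidal operators and the KP/KdV equations*, arXiv:1909.01448.
5. L. D. Faddeev, *How algebraic Bethe ansatz works for integrable model*, arXiv:hep-th/9605187.
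6. L. D. Faddeev, G. P. Korchemsky, *High energy QCD as a completely integrable model*, Phys. Lett. B 342 (1995).
7. E. Faou, Y. Le Hénaff, *A generalized spectral concentration problem and the varying masks algorithm*, arXiv:2410.01465.
8. Y. Grabovsky, N. Hovsepyan, *On the commutation properties of finite convolution and differential operators I: commutation*, 2021.
9. F. A. Grünbaum, L. Longhi, M. Perlstadt, *Differential operators commuting with finite convolution integral operators: some non-abelian examples*, SIAM J. Appl. Math. 42 (1982), 941–955.
10. L. N. Lipatov, *Duality symmetry of Reggeon interactions in multicolour QCD*, Nucl. Phys. B 548 (1999).
11. A. Molev, *Yangians and Classical Lie Algebras*, AMS, 2007.
12. J. A. Morrison, *On the commutation of finite integral operators, with difference kernels, and linear self-adjoint differential operators*, Notices AMS 9 (1962).
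13. J. A. Morrison, *Eigenfunctions of the finite Fourier transform operator over a hyperellipsoidal region*, J. Math. and Phys. 44 (1965).
14. F. J. Simons, D. V. Wang, *Spatiospectral concentration in the Cartesian plane*, Int. J. Geomath. 2 (2011), arXiv:1007.5226.
15. D. Slepian, *Prolate spheroidal wave functions, Fourier analysis and uncertainty IV*, Bell System Tech. J. 43 (1964).
16. D. Slepian, *Some comments on Fourier analysis, uncertainty and modeling*, SIAM Review 25 (1983).
17. D. Slepian, H. O. Pollak, *Prolate spheroidal wave functions, Fourier analysis and uncertainty I*, Bell System Tech. J. 40 (1961), 43–63.
18. M. A. Taylor, B. A. Wingate, *A generalization of prolate spheroidal functions with more uniform resolution to the triangle*, J. Engrg. Math. 56 (2006).
19. G. G. Walter, *Differential operators which commute with characteristic functions with applications to a lucky accident*, Complex Variables 18 (1992).
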